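\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem*{mthm}{H\"ormander's theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathscr A}
\newcommand{\cD}{\mathscr D}
\newcommand{\cM}{\mathscr M}
\newcommand{\cS}{\mathscr S}
\newcommand{\fH}{\mathfrak H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{A short proof of H\"ormander's theorem for semilinear SPDEs}
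\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gerasimovi\v cs and Hairer on semilinear SPDEs with finite-dimensional multiplicative noise: under H\"ormander's bracket condition, the Malliavin matrix is non-degenerate and finite-dimensional projections of the solution have smooth densities. The proof rests on a second order Taylor expansion, forward in time, on a short interval before the final time. It uses neither Norris's lemma nor backward equations, and for Brownian noise it needs no rough paths. It also removes all moment assumptions on the Jacobian. The same argument gives the bound on the Malliavin matrix for equations driven by rough paths.

\medskip\noindent
\textbf{Keywords:} H\"ormander's condition, Malliavin matrix, semilinear SPDEs, stochastic Taylor expansion.
\end{abstract}

\tableofcontents

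\section{Introduction}

The purpose of this article is to simplify the proof of the infinite-dimensional H\"ormander theorem of Gerasimovi\v cs and Hairer \cite{GH}. It concerns the Stratonovich equation
\begin{equation}\label{e:spde}
du_t=Lu_t\,dt+N(u_t)\,dt+\sum_{j=1}^dF_j(u_t)\circ dB^j_t,\qquad u_0\in\HH,
\end{equation}
where $L$ is a negative definite selfadjoint operator on a separable Hilbert space $\HH$ and $B$ is a Brownian motion in $\R^d$. We write $F_0=L+N$, denote by $J_{t,s}$ the Jacobian of the solution between times $s$ and $t$, and define the Malliavin matrix by
\begin{equation}\label{e:mall}
\scal{\cM_T\varphi,\varphi}=\sum_{j=1}^d\int_0^T\scal{J_{T,s}F_j(u_s),\varphi}^2\,ds.
\end{equation}

\begin{mthm}
Let $0\le\delta<1$, and let $N\colon\HH\to\HH_{-\delta}$ and $F_j\colon\HH\to\HH$ be of polynomial type in the sense of Assumption~\ref{a:fields}. Suppose that H\"ormander's condition \eqref{e:horm} holds for a finite rank orthogonal projection $\Pi$ and some $a\in(0,1)$, with lower bound $\Lambda_a$. Let $u$ be a mild solution of \eqref{e:spde} on $[0,T]$ such that $\sup_{t\in[T/2,T]}\|u_t\|$ and $1/\Lambda_a(u_T)$ have moments of all orders. Then, for every $p\ge1$ and $\varepsilon>0$,
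\[
\Prob\bigg(\inf_{\|\Pi\varphi\|>a\|\varphi\|}\frac{\scal{\cM_T\varphi,\varphi}}{\|\varphi\|^2}\le\varepsilon\bigg)\le C_p\,\varepsilon^p,
\]
and $\Pi u_T$ has a smooth density with respect to Lebesgue measure on $\Pi\HH$.
\end{mthm}

This is proved in Theorems~\ref{t:main} and~\ref{t:density}, the first of which also tracks the dependence on $u_0$. Theorem~\ref{t:rough} covers the version for Gaussian rough paths, \cite[Thm~8.7]{GH}. In \cite{GH} the Jacobian is also required to have moments, which we do not need. The condition on $1/\Lambda_a(u_T)$ is part of \cite[Thm~8.7]{GH}, although the summary in the introduction of that article leaves it out. Section~\ref{s:examples} shows that it cannot be dropped.

The probabilistic approach to such results goes back to Malliavin \cite{Mal}. For a vector field $A$, set $Z_A(t)=\scal{J_{T,t}A(u_t),\varphi}$. Formally,
\begin{equation}\label{e:formal}
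dZ_A=Z_{[F_0,A]}\,dt+\sum_{j=1}^dZ_{[F_j,A]}\circ dB^j.
\end{equation}
If \eqref{e:mall} is small, then so are the $Z_{F_j}$, and one wants to use \eqref{e:formal} to pass this smallness on to all Lie brackets. When the Jacobian is invertible, one can reduce to adapted processes and apply Norris's lemma \cite{KS,Nor}; see \cite{BT} for an infinite-dimensional instance. For parabolic equations it is not invertible, and $Z_A$ anticipates the noise. Additive noise with polynomial drift was treated in \cite{MP,BM,HM} by means of Wiener polynomials. For multiplicative noise, \cite{GH} makes sense of \eqref{e:formal} as a rough differential equation. This takes a solution theory for forward and backward rough PDEs, a rough Fubini theorem and a mild It\^o formula, after which the rough Norris lemma of Hairer and Pillai \cite{HP} applies.

We never form the integral in \eqref{e:formal}. We start instead from the identity
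\[
J_{T,t}A(u_t)-J_{T,s}A(u_s)=J_{T,t}\big(A(u_t)-J_{t,s}A(u_s)\big).
\]
The vector in parentheses is known at time $t$, so it can be expanded by ordinary It\^o calculus, and $J_{T,t}$ only has to carry a remainder to the final time. Writing $X$ and $\X$ for the increments and the iterated integrals of $B$, and summing over $i$ and $j$, we obtain
\begin{equation}\label{e:intro}
Z_A(t)-Z_A(s)=X^j_{s,t}Z_{[F_j,A]}(s)+\X^{ij}_{s,t}Z_{[F_i,[F_j,A]]}(s)+(t-s)Z_{[F_0,A]}(s)+O\big((t-s)^\mu\big)
\end{equation}
for some $\mu>1$. If $Z_A$ is small, the roughness of $B$ forces each $Z_{[F_j,A]}$ with $j\ge1$ to be small. Applying this statement to $[F_j,A]$ shows that $Z_{[F_i,[F_j,A]]}$ is small as well. Then $Z_{[F_0,A]}$ is small because it is the only term left. All of this can be done on a short interval $[T-h,T]$, where the Jacobian is bounded outside an event of probability $O(h^p)$ for every $p$. This is why no assumption on it is needed.

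Several ingredients are borrowed. The setting, the processes $Z_A$ and the final evaluation at time $T$ are those of \cite{HM,GH}. The step from $Z_A$ to $Z_{[F_j,A]}$ is the argument of \cite[Prop.~1]{HP}. That argument is also applied twice in the proof of the rough Norris lemma, where it is followed by estimates on a rough integral which \eqref{e:intro} makes unnecessary. Taylor expansions of vector fields transported by an invertible Jacobian appear in \cite{KS}, and the description of solutions by second order expansions is familiar from \cite{Dav}. For the density, we truncate the equation on a short final interval and estimate the Fourier transform, as De Marco \cite{DM} does for SDEs. Besides standard stochastic calculus in Hilbert spaces \cite{DPZ}, we use only the basic facts of Malliavin calculus recalled in Section~\ref{s:density}.

\medskip\noindent\textit{Outline of the article:}
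Section~\ref{s:prelim} fixes the setting. Section~\ref{s:local} expands the solution and its Jacobian, and Section~\ref{s:brackets} deduces \eqref{e:intro}. In Section~\ref{s:spectral} we prove the theorem stated above. Section~\ref{s:rough} supplies the estimates needed for rough drivers, and Section~\ref{s:examples} gives two examples concerning the hypotheses.

\section{Preliminaries}\label{s:prelim}

\subsection{The semigroup and the vector fields}

Assume that $L\le-c$ for some $c>0$. Let $S_t=e^{tL}$, let $\HH_\alpha$ be the Hilbert space with norm $\|x\|_\alpha=\|(-L)^\alpha x\|$, and set $\HH_\infty=\bigcap_\alpha\HH_\alpha$. By the spectral theorem, for $\alpha\in\R$ and $\beta\in[0,1]$,
\begin{equation}\label{e:semi}
\|S_tx\|_{\alpha+\beta}\lesssim t^{-\beta}\|x\|_\alpha,\qquad
\|S_tx-x\|_\alpha\lesssim t^\beta\|x\|_{\alpha+\beta},\qquad
\|S_tx-x-tLx\|_\alpha\lesssim t^2\|x\|_{\alpha+2}.
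\end{equation}
A map between Hilbert spaces is of \emph{polynomial type} if it is smooth and each of its derivatives grows at most polynomially.

\begin{ass}\label{a:fields}
There is $\delta\in[0,1)$ such that, for every $\alpha\ge0$, the maps $N\colon\HH_\alpha\to\HH_{\alpha-\delta}$ and $F_j\colon\HH_\alpha\to\HH_\alpha$, $1\le j\le d$, are of polynomial type.
\end{ass}

Call a vector field \emph{admissible} if, for some $\sigma\ge0$, it is of polynomial type from $\HH_{\alpha+\sigma}$ to $\HH_\alpha$ for all $\alpha\ge0$. The fields $F_0,\dots,F_d$ are admissible. If $V$ and $A$ are admissible, then so are
\[
\nabla_VA=DA\,V\qquad\text{and}\qquad[V,A]=\nabla_VA-\nabla_AV.
\]
From now on, indices $i,j$ repeated within a term are summed from $1$ to $d$.

\subsection{Solutions and moment bounds}

Let $(\FF_t)$ be the filtration of $B$, and let $G=N+\frac12\nabla_{F_j}F_j$ be the It\^o drift. A mild solution is a continuous adapted $\HH$-valued process such that, for $s\le t$,
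\begin{equation}\label{e:mild}
u_t=S_{t-s}u_s+\int_s^tS_{t-r}G(u_r)\,dr+\int_s^tS_{t-r}F_j(u_r)\,dB^j_r.
\end{equation}
For an $\FF_s$-measurable vector $v$, the process $t\mapsto J_{t,s}v$ is the mild solution of the linearised equation started from $v$ at time $s$. In integrals over $s$ we use measurable versions. The pair $(u,J_{\cdot,s}v)$ solves the \emph{doubled equation}, which is \eqref{e:spde} on $\HH\times\HH$ with operator $L\oplus L$ and coefficients
\[
(x,v)\mapsto\big(N(x),DN(x)v\big),\qquad(x,v)\mapsto\big(F_j(x),DF_j(x)v\big).
\]
These coefficients again satisfy Assumption~\ref{a:fields}.

\begin{ass}\label{a:moments}
The process $u$ is a mild solution on $[0,T]$. There are a number $\Gamma\ge1$, which may depend on $u_0$, and constants $K_p$ such that $\E\sup_{t\in[T/2,T]}\|u_t\|^p\le K_p\Gamma^p$ for all $p\ge1$.
\end{ass}

Throughout, $0<h\le1\wedge\frac T4$ and $I=[T-h,T]$. For a random variable $V$ and a number $x>0$, we write $V=O(x)$ if there is an exponent $c$ such that
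\[
\|V\|_{L^p(\Omega)}\le C_p\,\Gamma^c\,x\qquad\text{for all }p\ge1.
\]
For vector-valued $V$ the norm is that of $\HH$, unless another space is named. The constants never depend on $h$, on $u_0$ or on the times at which $V$ is evaluated. By H\"older's inequality, $O(x)\,O(y)=O(xy)$.

\subsection{The noise}

For $s\le t$, put $X^j_{s,t}=B^j_t-B^j_s$ and $\X^{ij}_{s,t}=\int_s^tX^i_{s,r}\circ dB^j_r$. Unless it is specified otherwise, $\ell$ stands for $t-s$, and we often omit the subscripts $s,t$. Fix $\gamma\in(\frac13,\frac12)$, and let $|X|_\gamma$ be the $\gamma$-H\"older seminorm on $[0,T]$. Then
\begin{equation}\label{e:noise}
\X^{ij}+\X^{ji}=X^iX^j,\qquad|X|_\gamma=O(1),\qquad\X_{s,t}=O(\ell^{2\gamma}).
\end{equation}
We also need the following form of the H\"older roughness property of \cite{HP}.

\begin{lem}\label{l:rough}
There is $\theta<2\gamma$ such that, for every interval $[s,s+\ell]\subset I$, one can find a random variable $\Theta=O(1)$ with
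\begin{equation}\label{e:rough}
|z|\le\Theta\,\ell^{-\theta}\sup_{t\in[s,s+\ell]}|z\cdot X_{s,t}|\qquad\text{for all }z\in\R^d.
\end{equation}
\end{lem}

\begin{proof}
Take $\theta=\frac12$. By scaling, it suffices to show that $\zeta=\inf_{|z|=1}\sup_{[0,1]}|z\cdot B|$ has all negative moments. Let $x\in(0,1)$. For a fixed unit vector $z$, considering $n$ independent increments gives $\Prob(\sup|z\cdot B|\le2x)\le C_nx^n$. If $\zeta\le x$ and $\sup|B|\le1/x$, then $\sup|z\cdot B|\le2x$ for some $z$ in a fixed $x^2$-net of the sphere. Hence $\Prob(\zeta\le x)\le C_nx^{n-2d}+\Prob(\sup|B|>1/x)$ for every $n$.
\end{proof}

\section{Local expansions}\label{s:local}

\subsection{Regularity of solutions}

The first lemma is stated for an arbitrary equation, so that it also applies to doubled and truncated equations. In this section $\mu=3\gamma$, so that $1<\mu<\frac32$.

\begin{lem}\label{l:reg}
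Let $w$ be a mild solution on $[s_0,T]$ of an equation satisfying Assumption~\ref{a:fields}, with $w_t=O(1)$ in $\HH$. Fix $s_1>s_0$. Then, for $s_1\le s\le t\le T$ with $\ell\le1$, and in every $\HH_\alpha$, one has $w_t=O(1)$ and
\begin{equation}\label{e:exp}
w_t=w_s+\ell F_0(w_s)+X^jF_j(w_s)+\X^{ij}\,\nabla_{F_i}F_j(w_s)+O(\ell^\mu).
\end{equation}
If $w_{s_0}=O(1)$ in every $\HH_\alpha$, one can take $s_1=s_0$.
\end{lem}

\begin{proof}
Fix $0<\kappa<(1-\delta)\wedge\frac12$, and suppose that $w=O(1)$ in $\HH_\alpha$ on $[s,T]$. Since $r^{-\delta-\kappa}$ and $r^{-2\kappa}$ are integrable at $0$, the bounds \eqref{e:semi} and the Burkholder--Davis--Gundy (BDG) inequality show that both integrals in \eqref{e:mild} are $O(1)$ in $\HH_{\alpha+\kappa}$. So is $S_{t-s}w_s$, if $t$ stays away from $s$ or if $w_s=O(1)$ in $\HH_{\alpha+\kappa}$. Induction gives $w_t=O(1)$ in every $\HH_\alpha$.

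We can now remove the semigroup from \eqref{e:mild} by \eqref{e:semi}. In every $\HH_\alpha$,
\begin{equation}\label{e:strong}
w_t=w_s+\ell Lw_s+\int_s^tG(w_r)\,dr+\int_s^tF_j(w_r)\,dB^j_r+O(\ell^{3/2}).
\end{equation}
This gives first $w_t-w_s=O(\ell^{1/2})$, and then $w_t-w_s=X^iF_i(w_s)+O(\ell)$. Consequently,
\[
G(w_r)=G(w_s)+O(\ell^{1/2}),\qquad F_j(w_r)=F_j(w_s)+X^i_{s,r}\nabla_{F_i}F_j(w_s)+O(\ell).
\]
Insert these into \eqref{e:strong} and use $\int_s^tX^i_{s,r}\,dB^j_r=\X^{ij}-\frac\ell2\ind_{i=j}$ to obtain \eqref{e:exp}.
\end{proof}

In particular, $u_t=O(1)$ in every $\HH_\alpha$ for $t\in[\frac34T,T]$, an interval which contains $I$.

\subsection{The Jacobian on a short interval}

Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. For $R\ge1$, multiply $N$ and $F_1,\dots,F_d$ by $\chi(\|x\|^2/R^2)$. We mark all objects belonging to this \emph{truncated equation} by a bar. It satisfies Assumption~\ref{a:fields} uniformly in $R$. Each derivative of $\bar G\colon\HH\to\HH_{-\delta}$ and of $\bar F_j\colon\HH\to\HH$ is bounded by a constant times a power of $R$. We can therefore fix $b\in(0,1)$ so small that, with $R=h^{-b}$,
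\begin{equation}\label{e:lip}
\|\bar G\|_\infty+\|D\bar G\|_\infty\lesssim h^{\delta-1},\qquad\|\bar F_j\|_\infty+\|D\bar F_j\|_\infty\lesssim h^{-1/2}.
\end{equation}

For adapted processes $w,v$ on $[s,T]\subset I$ and for $p\ge2$, define
\[
(\KK_wv)_t=\int_s^tS_{t-r}D\bar G(w_r)v_r\,dr+\int_s^tS_{t-r}D\bar F_j(w_r)v_r\,dB^j_r,
\qquad\|v\|_*=\sup_te^{-\lambda(t-s)/h}\|v_t\|_{L^p}.
\]
By \eqref{e:semi}, \eqref{e:lip} and BDG,
\begin{equation}\label{e:contr}
\|\KK_wv\|_*\le C_p\big(\lambda^{\delta-1}+\lambda^{-1/2}\big)\|v\|_*\le\tfrac12\|v\|_*,
\end{equation}
once $\lambda$ is chosen large, depending only on $p$ and the equation. Note that $\|v\|_*$ and $\sup_t\|v_t\|_{L^p}$ differ by a factor of at most $e^\lambda$, whatever $h$ is.

The same computation shows that the Picard map of the truncated equation is a contraction. Let $\bar u$ be the solution on $I$ with $\bar u_{T-h}=u_{T-h}$, and let $\bar J$ be its Jacobian. The two equations agree inside the ball of radius $R$. By uniqueness up to the exit time from this ball, $\bar u=u$ and $\bar J_{t,s}v=J_{t,s}v$ on the event
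\begin{equation}\label{e:good}
\Omega_h=\Big\{\sup_{t\in I}\|u_t\|<R\Big\},\qquad\text{and}\qquad\ind_{\Omega_h^c}\le h^b\sup_{t\in I}\|u_t\|=O(h^b).
\end{equation}

\begin{prop}\label{p:local}
Let $s\le t$ belong to $I$ and let $v$ be $\FF_s$-measurable.
\begin{enumerate}
\item[(a)] In every $\HH_\alpha$, $\bar u_t=O(1)$, and $\bar u$ satisfies \eqref{e:exp} with the truncated coefficients.
\item[(b)] If $v=O(x)$, then $\bar J_{t,s}v=O(x)$ and $\bar J_{T,t}\bar J_{t,s}v=\bar J_{T,s}v$. The map $\bar J_{t,s}$ is linear over $\FF_s$-measurable scalars with moments of all orders.
\item[(c)] If $v=O(1)$ in every $\HH_\alpha$, then, with all coefficients evaluated at $\bar u_s$,
\[
\bar J_{t,s}v=v+\ell D\bar F_0\,v+X^jD\bar F_j\,v+\X^{ij}D(\nabla_{\bar F_i}\bar F_j)\,v+O(\ell^\mu).
\]
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{e:lip}, $\bar u_t=O(1)$ in $\HH$, so (a) follows from Lemma~\ref{l:reg}. The process $\bar J_{\cdot,s}v$ is the unique solution $y$ of $y=S_{\cdot-s}v+\KK_{\bar u}y$, so (b) follows from \eqref{e:contr}. By (a) and (b), Lemma~\ref{l:reg} applies to the solution $(\bar u,\bar J_{\cdot,s}v)$ of the doubled truncated equation. The second component of \eqref{e:exp} is (c).
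\end{proof}

\section{Expansion of the transported vector fields}\label{s:brackets}

For an admissible field $A$ and $t\in I$, set
\[
Y_A(t)=\ind_{\Omega_h}\,J_{T,t}A(u_t).
\]
The next proposition replaces \eqref{e:formal}. Its proof uses only \eqref{e:noise}, Proposition~\ref{p:local} and the inequality $\mu\le3\gamma$.

\begin{prop}\label{p:bracket}
For every admissible $A$ and all $s\le t$ in $I$, one has $Y_A(t)=O(1)$ and
\begin{equation}\label{e:bracket}
Y_A(t)=Y_A(s)+\ell\,Y_{[F_0,A]}(s)+X^jY_{[F_j,A]}(s)+\X^{ij}Y_{[F_i,[F_j,A]]}(s)+O(\ell^\mu).
\end{equation}
\end{prop}

\begin{proof}
We work with the truncated equation and drop the bars. This is allowed because, on $\Omega_h$, the solution, the Jacobian and the brackets along the solution are unaffected by the truncation. The bound $Y_A(t)=O(1)$ follows from (a) and (b).

Below, all vector fields are evaluated at $u_s$. Taylor's formula, (a) and $X^iX^j=\X^{ij}+\X^{ji}$ give
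\begin{equation}\label{e:Aexp}
A(u_t)=A+\ell\,\nabla_{F_0}A+X^j\nabla_{F_j}A+\X^{ij}\nabla_{F_i}\nabla_{F_j}A+O(\ell^\mu).
\end{equation}
We compare this with
\begin{equation}\label{e:Jexp}
J_{t,s}A+\ell\,J_{t,s}[F_0,A]+X^jJ_{t,s}[F_j,A]+\X^{ij}J_{t,s}[F_i,[F_j,A]].
\end{equation}
Expand each term by (c), rewrite $X^iX^j$ as before, and discard everything of order $\ell^\mu$. The constant term is $A$. The coefficients of $\ell$ and of $X^j$ are $\nabla_AF_k+[F_k,A]=\nabla_{F_k}A$, with $k=0$ and $k=j$ respectively. The coefficient of $\X^{ij}$ is
\begin{align*}
&\big(\nabla_A\nabla_{F_i}F_j+\nabla_{[F_i,A]}F_j\big)+\big(\nabla_{[F_j,A]}F_i+[F_i,[F_j,A]]\big)\\
&\qquad=\nabla_{F_i}\nabla_AF_j+\nabla_{F_i}[F_j,A]=\nabla_{F_i}\nabla_{F_j}A.
\end{align*}
Thus $A(u_t)$ and \eqref{e:Jexp} differ by an $\FF_t$-measurable vector of size $O(\ell^\mu)$. Apply $J_{T,t}$, use (b), and multiply by $\ind_{\Omega_h}$.
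\end{proof}

\section{Spectral properties of the Malliavin matrix}\label{s:spectral}

\subsection{The lower bound}\label{s:lower}

The contribution of the interval $I$ to the Malliavin matrix, restricted to $\Omega_h$, is
\[
Q_h(\varphi)=\sum_{j=1}^d\int_I\scal{Y_{F_j}(t),\varphi}^2\,dt\le\scal{\cM_T\varphi,\varphi}.
\]
It is almost surely a continuous quadratic form on $\HH$. Given a random vector $\varphi$ with $\|\varphi\|\le1$, put $Z_A(t)=\scal{Y_A(t),\varphi}$. The remainder in \eqref{e:bracket} is bounded in norm, so $\varphi$ may depend on the whole noise. We get $Z_A(t)=O(1)$ and the expansion \eqref{e:intro}, uniformly in $\varphi$. In particular,
\begin{equation}\label{e:holder}
Z_A(t)=Z_A(s)+O\big((t-s)^\gamma\big).
\end{equation}

\begin{defn}
An admissible field $A$ is \emph{negligible} if for every $m\ge1$ there is $q\ge1$ such that $Z_A(t)=O(h^m)$, uniformly over $t\in I$ and over all random $\varphi$ with $\|\varphi\|\le1$ and $Q_h(\varphi)\le h^q$.
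\end{defn}

Increasing $q$ preserves this bound, so one $q$ serves for finitely many negligible fields.

\begin{lem}\label{l:negl}
The fields $F_1,\dots,F_d$ are negligible. If $A$ is negligible, then so are $[F_0,A],\dots,[F_d,A]$.
\end{lem}

\begin{proof}
Let $n\ge1$ and $\ell=h^n$. Every point of $I$ lies in an interval $[s,s+\ell]\subset I$. By \eqref{e:holder}, a field $V$ is therefore negligible if, for each $n$ and a suitable $q$, we have $Z_V(s)=O(\ell^\kappa)$ for all such intervals, with some $\kappa>0$ independent of $n$.

\smallskip\noindent\textbf{The fields $F_j$, $j\ge1$.} Take $q=3n$. By \eqref{e:holder} and the Cauchy--Schwarz inequality,
\[
|Z_{F_j}(s)|\le\frac1\ell\int_s^{s+\ell}|Z_{F_j}(t)|\,dt+O(\ell^\gamma)\le(h^q/\ell)^{1/2}+O(\ell^\gamma)=O(\ell^\gamma).
\]

\noindent\textbf{Brackets with $F_j$, $j\ge1$.} Choose $q$ such that $Z_A=O(\ell^2)$, and let $z\in\R^d$ have components $Z_{[F_j,A]}(s)$. By \eqref{e:intro},
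\[
z\cdot X_{s,t}=O(\ell^{2\gamma})\qquad\text{for each }t\in[s,s+\ell].
\]
Take a grid in $[s,s+\ell]$ with mesh $\ell^2$ and at most $2/\ell$ points. The maximum of $|z\cdot X_{s,t}|$ over the grid has $L^p$ norm at most $(2/\ell)^{1/p}C_p\Gamma^c\ell^{2\gamma}$. Since $p$ can be taken arbitrarily large, this maximum is $O(\ell^{2\gamma-\kappa})$ with $\kappa=(2\gamma-\theta)/2$. It differs from the supremum over the whole interval by at most $|z|\,|X|_\gamma\,\ell^{2\gamma}=O(\ell^{2\gamma})$. Now \eqref{e:rough} gives $|z|=O(\ell^{2\gamma-\kappa-\theta})=O(\ell^\kappa)$.

\smallskip\noindent\textbf{The bracket with $F_0$.} By two applications of the previous step, $[F_j,A]$ and $[F_i,[F_j,A]]$ are negligible for $i,j\ge1$. Choose $q$ such that $Z_A$, $Z_{[F_j,A]}$ and $Z_{[F_i,[F_j,A]]}$ are all $O(\ell^2)$. Then \eqref{e:intro} with $t=s+\ell$ reads
\[
\ell\,Z_{[F_0,A]}(s)=O(\ell^2)+O(\ell^\mu).
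\]
Hence $Z_{[F_0,A]}(s)=O(\ell^{\mu-1})$, and $\mu>1$.
\end{proof}

We now state H\"ormander's condition. Define $\cA_0=\{F_1,\dots,F_d\}$ and
\[
\cA_{k+1}=\cA_k\cup\{[F_j,A]:A\in\cA_k,\ 0\le j\le d\}.
\]
For an orthogonal projection $\Pi$ and $a\in(0,1)$, let $\cS_a=\{\varphi\in\HH:\|\varphi\|=1,\ \|\Pi\varphi\|\ge a\}$.

\begin{ass}\label{a:horm}
There are $k\ge0$ and a continuous function $\Lambda_a\colon\HH\to(0,\infty)$ such that
\begin{equation}\label{e:horm}
\sum_{A\in\cA_k}\scal{A(x),\varphi}^2\ge\Lambda_a(x)\qquad\text{for all }x\in\HH_\infty,\ \varphi\in\cS_a.
\end{equation}
Moreover, $\E\,\Lambda_a(u_T)^{-p}\le K_p\Gamma^p$ for all $p\ge1$.
\end{ass}

\begin{thm}\label{t:main}
Under Assumptions~\ref{a:fields}, \ref{a:moments} and~\ref{a:horm}, there is $c>0$ such that, for all $p\ge1$ and $\varepsilon>0$,
\begin{equation}\label{e:main}
\Prob\Big(\inf_{\varphi\in\cS_a}\scal{\cM_T\varphi,\varphi}\le\varepsilon\Big)\le C_p\,\Gamma^{cp}\,\varepsilon^p.
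\end{equation}
The initial condition enters the right hand side only through $\Gamma$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:negl}, every $A\in\cA_k$ is negligible. Choose $q$ that works for all of them with $m=1$, and let
\[
E_h=\Big\{\inf_{\varphi\in\cS_a}Q_h(\varphi)<h^q\Big\}\supset\Omega_h^c.
\]
On $E_h$, let $\varphi$ be the first term of a fixed dense sequence in $\cS_a$ for which $Q_h(\varphi)<h^q$. Elsewhere let $\varphi=0$. Since $J_{T,T}$ is the identity and $u_T\in\HH_\infty$, condition \eqref{e:horm} gives
\[
\ind_{E_h\cap\Omega_h}\le\Lambda_a(u_T)^{-1}\sum_{A\in\cA_k}Z_A(T)^2=O(h^2).
\]
Together with \eqref{e:good}, this yields $\ind_{E_h}=O(h^b)$. As $p$ is arbitrary in the definition of $O$, we conclude that, for some $c$,
\begin{equation}\label{e:Eh}
\Prob(E_h)\le C_p\,\Gamma^{cp}\,h^p\qquad\text{for all }p\ge1.
\end{equation}
For small $\varepsilon$, the event in \eqref{e:main} is contained in $E_h$ with $h=(2\varepsilon)^{1/q}$, so \eqref{e:main} follows from \eqref{e:Eh} with $pq$ in place of $p$. For the remaining $\varepsilon$ the claim is trivial.
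\end{proof}

\subsection{Smoothness of the density}\label{s:density}

In this subsection constants may depend on $\Gamma$. Let $\cD$ be the Malliavin derivative with respect to the increments of $B$ on $I$, so that $\FF_{T-h}$-measurable variables are treated as constants. Let $\fH=L^2(I,\R^d)$, let $\cD^*$ be the adjoint of $\cD$, and let $\mathbb D^{m,p}$ be the associated Sobolev spaces. We use the chain rule and the following facts from \cite[Ch.~1]{Nua}, for $1<p<\infty$.
\begin{itemize}
\item For adapted, Malliavin differentiable $g$, one has $\cD^i_r\int g^j\,dB^j=g^i_r+\int\cD^i_rg^j\,dB^j$.
\item An $L^p$ limit of a bounded sequence in $\mathbb D^{m,p}$ lies in $\mathbb D^{m,p}$ and obeys the same bound.
\item The operator $\cD^*$ is bounded from $\mathbb D^{m+1,p}(\fH)$ to $\mathbb D^{m,p}$, with a norm independent of $h$.
\end{itemize}
Call a family of random variables indexed by $h$ \emph{moderate} if each of its $\mathbb D^{m,p}$ norms is bounded by a constant times a power of $1/h$. This property is preserved by products, by $\cD$ and $\cD^*$, and by composition with smooth functions whose derivatives are bounded.

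\begin{lem}\label{l:moderate}
The variable $\bar u_T$ is moderate, and $\cD^j_r\bar u_T=\bar J_{T,r}\bar F_j(\bar u_r)$ for almost every $r\in I$.
\end{lem}

\begin{proof}
Let $w^n$ be the Picard iterates of the truncated equation, starting from $w^0_t=S_{t-T+h}u_{T-h}$. Differentiating $m\ge1$ times gives
\[
\cD^mw^{n+1}=\KK_{w^n}\cD^mw^n+\mathcal R^{m,n},
\]
where $\mathcal R^{m,n}_t$ is a finite sum of terms of two kinds. The first are convolutions as in $\KK$, with integrands $D^k\bar G(w^n)$ or $D^k\bar F_j(w^n)$ applied to $(\cD^{m_1}w^n,\dots,\cD^{m_k}w^n)$, where $k\ge2$ and $m_1+\dots+m_k=m$. The second have the form $\ind_{r\le t}S_{t-r}\cD^{m-1}(\bar F_j(w^n_r))$, where $r$ is one of the $m$ time variables.

Both kinds involve only Malliavin derivatives of order less than $m$, and each derivative of $\bar G$ and $\bar F_j$ is bounded by a power of $1/h$. The estimate \eqref{e:contr} holds equally for processes with values in the Hilbert space $\HH\otimes\fH^{\otimes m}$. By induction on $m$, for all $p$ at once, we therefore have
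\[
\|\cD^mw^{n+1}\|_*\le\tfrac12\|\cD^mw^n\|_*+Ch^{-c},
\]
with $C$ and $c$ independent of $n$ and $h$. Thus $w^n_t$ is moderate uniformly in $n$ and $t$, and so is its limit $\bar u_t$. Differentiating the equation for $\bar u$ once shows that $y=\cD^j_r\bar u$ solves $y=S_{\cdot-r}\bar F_j(\bar u_r)+\KK_{\bar u}y$ on $[r,T]$. The formula follows by uniqueness.
\end{proof}

\begin{thm}\label{t:density}
In the setting of Theorem~\ref{t:main}, suppose that $\Pi$ has finite rank. Then $\Pi u_T$ has a smooth density with respect to Lebesgue measure on $\Pi\HH$.
\end{thm}

\begin{proof}
Let $\varphi$ be a deterministic unit vector in $\Pi\HH$, so that $\varphi\in\cS_a$. All bounds below are uniform in $\varphi$. Put $f=\scal{\bar u_T,\varphi}$ and $\sigma=\|\cD f\|_\fH^2$. Outside $E_h$, we have $f=\scal{u_T,\varphi}$ and, by Lemma~\ref{l:moderate}, $\sigma=Q_h(\varphi)\ge h^q$.

Choose a smooth function $\psi$ with $\psi(x)=0$ for $x\le\frac12$, $\psi(x)=1/x$ for $x\ge1$, and $0\le x\psi(x)\le1$. Define
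\[
W=h^{-q}\psi(h^{-q}\sigma)\,\cD f,\qquad U_0=1,\qquad U_{m+1}=\cD^*(U_mW).
\]
These variables are moderate, and $|1-\scal{\cD f,W}_\fH|\le\ind_{E_h}$. For $\xi\ge1$, duality gives $\E[U_{m+1}e^{\mathrm i\xi f}]=\mathrm i\xi\,\E[U_m\scal{\cD f,W}_\fH\,e^{\mathrm i\xi f}]$, whence
\[
\big|\E[U_me^{\mathrm i\xi f}]\big|\le\xi^{-1}\big|\E[U_{m+1}e^{\mathrm i\xi f}]\big|+\|U_m\|_{L^2}\,\Prob(E_h)^{1/2}.
\]
By \eqref{e:Eh}, the last term vanishes faster than any power of $h$. Iterating, we find for each $m$ an exponent $c_m\ge1$ such that, for all $p$,
\[
\big|\E e^{\mathrm i\xi\scal{u_T,\varphi}}\big|\le C_m\,\xi^{-m}h^{-c_m}+C_{m,p}\,h^p.
\]
For large $\xi$, take $h=\xi^{-1/c_m}$ and $p=mc_m$. The right hand side is then at most $C\xi^{1-m}$. So the characteristic function of $\Pi u_T$ decays faster than any power, which proves the claim.
\end{proof}

\section{Rough PDEs}\label{s:rough}

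We now replace $B$ by a random geometric rough path $(X,\X)$ on $[0,T]$. Only Proposition~\ref{p:local} needs a new proof. The noise satisfies the identity in \eqref{e:noise} and Chen's relation
\[
\X^{ij}_{s,t}=\X^{ij}_{s,r}+\X^{ij}_{r,t}+X^i_{s,r}X^j_{r,t},
\]
and we put $\varrho=|X|_\gamma+|\X|_{2\gamma}$. As in \cite{HP}, $L_\theta(X)$ is the largest constant such that
\[
\sup_{t:|t-s|\le\epsilon}|z\cdot(X_t-X_s)|\ge L_\theta(X)\,\epsilon^\theta\qquad\text{for all }s\in[0,T],\ \epsilon\in(0,T/2],\ |z|=1.
\]

Fix $\frac13<\eta\le\gamma<\frac12$. Throughout this section, Assumption~\ref{a:fields} holds with $\delta<1-\gamma$, and the $F_j$ are of polynomial type on $\HH_\alpha$ for all $\alpha\ge-2\gamma$. Note that $\delta<2\eta$ and $\eta<1-\delta$. We write $F=(F_1,\dots,F_d)$.

For a path $y$ with Gubinelli derivative $y'$, put $R^y_{s,t}=y_t-y_s-y'_sX_{s,t}$. For $\alpha\ge0$, we use the following variant of the norms in \cite{GHN}:
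\[
\|y\|_{(\alpha)}=\sup_t\|y_t\|_\alpha+\sup_t\|y'_t\|_\alpha+|y'|_{\eta,\alpha-2\eta}+|R^y|_{2\eta,\alpha-2\eta}.
\]
Here $|\cdot|_{\nu,\beta}$ is the $\nu$-H\"older seminorm in $\HH_\beta$. The path $y$ is then $\eta$-H\"older in $\HH_{\alpha-2\eta}$. Taylor's formula in this space shows that, with $F(y)'=DF(y)y'$,
\begin{equation}\label{e:comp}
\|F(y)\|_{(\alpha)}\text{ is bounded by a polynomial in }\varrho+\|y\|_{(\alpha)}.
\end{equation}

A mild solution is a path $w$ with $w'=F(w)$ and $\|w\|_{(0)}<\infty$ such that, for $s\le t$,
\[
w_t=S_{t-s}w_s+\int_s^tS_{t-r}N(w_r)\,dr+\lim_{|\mathcal P|\to0}\sum_{[r,r']\in\mathcal P}S_{t-r}\,\Xi_{r,r'},
\]
where $\mathcal P$ runs over partitions of $[s,t]$ and $\Xi_{r,r'}=y_rX_{r,r'}+y'_r\X_{r,r'}$ with $y=F(w)$. The Jacobian is defined by the doubled equation, as before. The first lemma is a form of the sewing estimate of Gubinelli and Tindel \cite{GT}; we include its proof.

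\begin{lem}\label{l:sew}
For $\alpha\ge0$ and $\beta\in[0,1)$, a mild solution satisfies
\begin{equation}\label{e:sew}
\begin{gathered}
w_t=S_\ell(w_s+\Xi_{s,t})+\int_s^tS_{t-r}N(w_r)\,dr+\rho_{s,t},\\
\|\rho_{s,t}\|_{\alpha-2\eta+\beta}\lesssim\varrho\,\|F(w)\|_{(\alpha)}\,\ell^{3\eta-\beta}.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
By Chen's relation, halving an interval $[r,r']$ of length $\nu$ at its midpoint $c$ changes the Riemann sum by
\[
S_{t-c}\Big(R^y_{r,c}X_{c,r'}+(y'_c-y'_r)\X_{c,r'}+(1-S_{c-r})(\Xi_{r,r'}-\Xi_{r,c})\Big).
\]
The vector in parentheses has norm $\lesssim\varrho\|y\|_{(\alpha)}\nu^{3\eta}$ in $\HH_{\alpha-2\eta}$. For the dyadic partition of mesh $\nu=2^{-n}\ell$, one has $\sum_c(t-c)^{-\beta}\lesssim\ell^{1-\beta}/\nu$. Halving all its intervals therefore changes the sum by $\lesssim\varrho\|y\|_{(\alpha)}\nu^{3\eta-1}\ell^{1-\beta}$ in $\HH_{\alpha-2\eta+\beta}$. Since $3\eta>1$, we can sum over $n$.
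\end{proof}

\begin{lem}\label{l:reg2}
Lemma~\ref{l:reg} holds in the present setting with $\mu=3\eta$, provided that $\varrho$ and the norm $\|w\|_{(0)}$ on $[s_0,T]$ are $O(1)$. It also holds with all variables restricted to an event.
\end{lem}

\begin{proof}
All bounds below are pathwise and polynomial, so restricting to an event is harmless. Fix $0<\kappa<1-2\eta$, so that $\kappa<\eta<1-\delta$. Suppose that $\|w\|_{(\alpha)}=O(1)$ on $[s,T]$. By \eqref{e:comp} and \eqref{e:sew} with $\beta=2\eta+\kappa$,
\[
\sup_t\|w_t-S_{t-s}w_s\|_{\alpha+\kappa}=O(1).
\]
Hence $\sup\|w\|_{\alpha+\kappa}=O(1)$ on $[s',T]$, where $s'>s$ is fixed, or $s'=s$ if $w_s=O(1)$ in $\HH_{\alpha+\kappa}$. Next, \eqref{e:sew} can be rewritten as
\begin{equation}\label{e:rem}
R^w_{s,t}=(S_\ell-1)(w_s+y_sX_{s,t})+S_\ell\,y'_s\X_{s,t}+\int_s^tS_{t-r}N(w_r)\,dr+\rho_{s,t}.
\end{equation}
Use this on $[s',T]$, with $\beta=\kappa$. In $\HH_{\alpha+\kappa-2\eta}$, the four terms are of order $\ell^{2\eta}$, $\ell^{2\eta}$, $\ell$ and $\ell^{3\eta-\kappa}$. It follows that $w$, and with it $w'=F(w)$, is $\eta$-H\"older in this space, and that $\|w\|_{(\alpha+\kappa)}=O(1)$ on $[s',T]$. By induction, every norm $\|w\|_{(\alpha)}$ is $O(1)$ on $[s_1,T]$.

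Now use \eqref{e:semi} to remove the semigroup from \eqref{e:sew}, and replace $N(w_r)$ by $N(w_s)$. The error is $O(\ell^{1+\eta})$ in every $\HH_\alpha$. As $1+\eta\ge3\eta$, this gives \eqref{e:exp}.
\end{proof}

\begin{lem}\label{l:jac}
There is a polynomial $P_*$ in $\varrho$ and the norm $\|u\|_{(0)}$ on $[T/2,T]$ with the following property. On the event $\Omega_h=\{P_*h^\eta\le\frac12\}$, every solution $v$ of the linearised equation on $[s,T]\subset I$ satisfies $\|v\|_{(0)}\le2P_*\|v_s\|$.
\end{lem}

\begin{proof}
Let $P$ denote polynomials of this kind, changing from line to line. Put $M=\sup_t\|v_t\|$ and $y=v'=DF(u)v$. Applying \eqref{e:comp} to the doubled coefficients and using linearity in $v$, we get $\|y\|_{(0)}\le P\|v\|_{(0)}$. Directly from the definitions,
\[
\sup\|y\|+\sup\|y'\|\le PM,\qquad|y|_{\eta,-2\eta}\le P\big(M+|R^v|_{2\eta,-2\eta}\big).
\]
Now apply \eqref{e:sew} with $\beta=2\eta$, and \eqref{e:rem} with $\beta=0$, to the component $v$ of the doubled equation. Since $h^{1-\delta}\le h^\eta$, they give
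\[
M\le\|v_s\|+Ph^\eta\|v\|_{(0)},\qquad|R^v|_{2\eta,-2\eta}\le PM+Ph^\eta\|v\|_{(0)}.
\]
Together these bounds yield $\|v\|_{(0)}\le P_*\big(\|v_s\|+h^\eta\|v\|_{(0)}\big)$. On $\Omega_h$ the last term can be absorbed, because $\|v\|_{(0)}$ is finite.
\end{proof}

\begin{thm}\label{t:rough}
Suppose that $\varrho$ and $1/L_\theta(X)$ have moments of all orders, for some $\theta<2\gamma$. Suppose that the solution $u$ and its Jacobian exist on $[0,T]$, and that the norm $\|u\|_{(0)}$ on $[T/2,T]$ satisfies $\E\|u\|_{(0)}^p\le K_p\Gamma^p$ for all $p\ge1$. If Assumption~\ref{a:horm} holds, then so does \eqref{e:main}.
\end{thm}

\begin{proof}
The bounds \eqref{e:noise} hold by assumption. Applying the definition of $L_\theta(X)$ at the midpoint of $[s,s+\ell]$ gives \eqref{e:rough} with $\Theta=4/L_\theta(X)$. The event of Lemma~\ref{l:jac} satisfies $\ind_{\Omega_h^c}\le2P_*h^\eta=O(h^\eta)$, which replaces \eqref{e:good}.

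On $\Omega_h$, the conclusions of Proposition~\ref{p:local} hold for the original equation, with $\mu=3\eta$ and for arbitrary random $v$. Indeed, (a) is Lemma~\ref{l:reg2}. Part (b) follows from Lemma~\ref{l:jac}, which also gives uniqueness for the linearised equation. Part (c) follows from Lemma~\ref{l:reg2} applied to $(u,J_{\cdot,s}v)$, whose norm is controlled by Lemma~\ref{l:jac}. Sections~\ref{s:brackets} and~\ref{s:lower} now apply unchanged.
\end{proof}

\begin{rem}
The hypotheses of \cite[Thm~8.7]{GH} imply those of Theorem~\ref{t:rough}. For the Gaussian rough paths considered there, $\varrho$ has all moments \cite[Ch.~10]{FH}. The controlled norm of $u$ used there is taken in a more regular space and with increments $u_t-S_{t-s}u_s$. By \eqref{e:semi}, it bounds $\|u\|_{(0)}$ up to a polynomial factor in $\varrho$. In the notation of \cite{GH}, one can thus take $\Gamma=1+\Phi_1+\Phi_2$ and $\Phi_T=\Gamma^c$. The moment assumption on the adjoint of the Jacobian is not used.

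We have kept the polynomial growth of the $F_j$ from the statement in the introduction of \cite{GH}. Section~8 of that article does not repeat it, but relies on a bound of this kind to estimate $Z_A$ by a power of the norm of $u$. The second example below shows that some such condition is needed.
\end{rem}

\section{Examples}\label{s:examples}

Equations satisfying H\"ormander's condition with constant $\Lambda_a$, among them Navier--Stokes and Ginzburg--Landau equations, are described in \cite[Sec.~9]{GH}. Here we show that two hypotheses cannot be omitted, even for $\HH=\R^2$ and $\Pi=\mathrm{id}$. Consider
\[
dx=-x\,dt+dB^1,\qquad dy=-(1+x^4)\,y\,dt+g(x)\,dB^2,\qquad x_0=y_0=0,
\]
where $g\not\equiv0$ is real analytic and $|g(x)|+|g'(x)|\lesssim e^{-x^4/2}$. The suprema of the solution and of its Jacobian have moments of all orders, and
\[
y_T=\int_0^Tk_r\,dB^2_r,\qquad k_r=g(x_r)\exp\Big(-\int_r^T(1+x_s^4)\,ds\Big).
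\]
For large $R$, consider the event that $|x|\le R+1$ on $[0,T]$ and $x\ge R$ on $[T/2,T]$. By the Cameron--Martin theorem it has probability at least $e^{-CR^2}$. On this event, $k_r$ and its Malliavin derivative are bounded by $e^{-cR^4}$. Conditionally on $x$, the variance $V$ of the centred Gaussian variable $y_T$ and the mean of $\scal{\cM_Te_2,e_2}$ then obey a bound of the same form. Hence \eqref{e:main} fails. Moreover $\E V^{-1/2}=\infty$, so the density of $y_T$ is unbounded near $0$.

For $g(x)=e^{-x^4}$, Assumptions~\ref{a:fields} and~\ref{a:moments} hold, and so does \eqref{e:horm}, with $k=0$ and $\Lambda_a=g^2$. Only the moment condition on $1/\Lambda_a(u_T)$ is violated.

For $g(x)=e^{-3x^4}\sin(e^{x^4})$, the brackets include the fields $(0,g^{(n)})$. One has $|g^{(3)}|+|g^{(4)}|\ge1$ for large $|x|$, and on a compact set finitely many derivatives of $g$ have no common zero. Thus Assumption~\ref{a:horm} holds with constant $\Lambda_a$. Only the polynomial growth of the higher derivatives of $F_2$ is violated.

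\end{document}
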